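\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\oddg}{oddg}
\DeclareMathOperator{\tr}{Tr}

\title{A greedy walk to the extreme eigenvalues of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Serre's theorem that a positive proportion of the
eigenvalues of a $k$-regular graph are at least $(2-\epsilon)\sqrt{k-1}$. The
same proof gives the counterpart stated by Cioab\u{a}: if the graph has no
short odd cycles, then a positive proportion of its eigenvalues are at most
$-(2-\epsilon)\sqrt{k-1}$. The new step is to start at the centre of a ball,
move repeatedly to the neighbour where the Perron eigenvector of the ball is
smallest, and add up one inequality for each vertex met. This replaces the walk
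counts, test vectors and orthogonal polynomials of earlier proofs.
\end{abstract}

\section{Preliminaries}

Graphs are finite and simple, and $|X|$ is the number of vertices of $X$. By
the eigenvalues of $X$ we mean those of its adjacency matrix, counted with
multiplicity. We list them in decreasing order as
$\lambda_1(X)\geq\lambda_2(X)\geq\cdots$ and in increasing order as
$\mu_1(X)\leq\mu_2(X)\leq\cdots$. We write $c_j(X)$ for the number of cycles of
length $j$ in $X$, and $\oddg(X)$ for the least odd $j$ with $c_j(X)>0$, with
$\oddg(X)=\infty$ when $X$ is bipartite. The \emph{ball} $B_r(v)$ is the
subgraph induced by the vertices within distance $r$ of $v$. It is connected.

We assume throughout that $k\geq 2$. (Half of the eigenvalues of a $1$-regular
graph are $1$ and half are $-1$, so the theorems are trivial for $k=1$.) In a
$k$-regular graph,
\begin{equation}\label{size}
|B_r(v)|\leq 1+k+\dots+k^{r}<k^{r+1}.
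\end{equation}
The proofs use only the following textbook facts (see \cite{BH}).
\begin{itemize}
\item \emph{Perron--Frobenius.} A connected graph $Y$ has an eigenvector for
$\lambda_1(Y)$ whose entries are all positive.
\item \emph{Interlacing.} If $Y$ is an induced subgraph of $X$ and
$1\leq l\leq |Y|$, then $\lambda_l(X)\geq\lambda_l(Y)$ and
$\mu_l(X)\leq\mu_l(Y)$.
\item \emph{Symmetry.} If $Y$ is bipartite, then $\mu_1(Y)=-\lambda_1(Y)$.
\end{itemize}

\section{A short proof of Serre's theorem}

The theorem below is due to Serre, whose argument rests on Chebyshev
polynomials (see \cite{DSV}). Other proofs come from the work of Friedman
\cite{Fri}, Nilli \cite{Nilli2}, Cioab\u{a} \cite{Ci} and Mohar \cite{Mohar}.
We compare them with ours after the proof.

\begin{thm}\label{Serre}
Let $\epsilon>0$. There is a constant $c=c(\epsilon,k)>0$ such that every
$k$-regular graph $X$ has at least $c|X|$ eigenvalues $\lambda$ satisfying
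$\lambda\geq(2-\epsilon)\sqrt{k-1}$.
\end{thm}

We deduce it from a bound on the greatest eigenvalue of a ball. The bound is
known, in a sharper form \cite{Fri,Mohar}. Its proof is the contribution of
this paper.

\begin{lem}\label{ball}
If $v$ is a vertex of a $k$-regular graph and $r\geq 1$, then
\begin{equation*}
\lambda_1(B_r(v))\geq\frac{2r}{r+1}\sqrt{k-1}.
\end{equation*}
\end{lem}

\begin{proof}[Proof of Lemma \ref{ball}]
Let $f$ be a positive eigenvector of $B_r(v)$ for $\rho=\lambda_1(B_r(v))$.
Starting from $v_0=v$, take $r$ steps, each time letting $v_{i+1}$ be a
neighbour of $v_i$ at which $f$ is smallest. Backtracking is allowed. Put
$t_i=f(v_i)/f(v_{i-1})$ for $1\leq i\leq r$.

The sum of $f$ over the neighbours of $v_i$ in the ball is $\rho f(v_i)$. If
$i>0$, one term of this sum is $f(v_{i-1})$. If $i<r$, all $k$ neighbours of
$v_i$ lie in the ball, so there are $k$ terms, each at least $f(v_{i+1})$.
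Dividing by $f(v_i)$, we get
\begin{equation}\label{steps}
\rho\geq(k-1)t_1,\qquad
\rho\geq\frac{1}{t_i}+(k-1)t_{i+1}\quad(0<i<r),\qquad
\rho\geq\frac{1}{t_r}.
\end{equation}
Add these $r+1$ inequalities and use $a+b\geq 2\sqrt{ab}$:
\begin{equation*}
(r+1)\rho\geq\sum_{i=1}^{r}\Bigl((k-1)t_i+\frac{1}{t_i}\Bigr)
\geq 2r\sqrt{k-1}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Serre}]
Put $r=\lceil 2/\epsilon\rceil$ and $c=k^{-2r-2}$. Let $S$ be a maximal set of
vertices whose pairwise distances exceed $2r+1$. The balls of radius $2r+1$
around the vertices of $S$ cover $X$, so $|S|\geq c|X|$ by \eqref{size}. The
balls $B_r(v)$, $v\in S$, are disjoint and no edge joins two of them, so they
are the components of an induced subgraph $Y$ of $X$. By Lemma \ref{ball}, each
has an eigenvalue that is at least $(2-\epsilon)\sqrt{k-1}$. Hence $Y$ has at
least $|S|$ such eigenvalues, and by interlacing so does $X$.
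\end{proof}

The closest earlier proof, and the simplest that we know, is Mohar's
\cite{Mohar}. The passage from balls to the whole graph, both above and in the
next section, is taken from his paper, and far-apart balls appear before it in
\cite{Fri,Nilli,Nilli2,Quenell}. The difference lies in the estimate for one
ball. Mohar expresses the greatest eigenvalue as the growth rate of the number
of closed walks, injects the closed walks of a ball in the $k$-regular tree
into those of $B_r(v)$, counts walks in the tree by projecting them onto a
path, and then uses the greatest eigenvalue of the path. The sum of the
inequalities \eqref{steps} replaces these four steps. Nilli
\cite{Nilli,Nilli2} and Quenell \cite{Quenell} design test vectors that are
constant on distance layers and estimate their Rayleigh quotients. Cioab\u{a}
\cite{Ci} counts closed walks by Catalan numbers, expands $\tr(kI\pm A)^{2s}$
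for the adjacency matrix $A$, and takes $s$ large. Our argument involves no
tree, no test vector, no enumeration of walks and no asymptotics.

Two ideas behind Lemma \ref{ball} are old. Estimating an eigenvalue from
pointwise inequalities for a positive vector goes back to Collatz and Wielandt
(see \cite[Chapter 8]{HJ}). Also, the recursion $\rho=1/t_i+(k-1)t_{i+1}$ is
the familiar one for the ratios of a radial eigenfunction on the $k$-regular
tree; see \cite{AFH} for systems of such ratios on other trees. What we have
not seen elsewhere is that the greedy choice makes this recursion hold, as an
inequality, along a single walk in an arbitrary $k$-regular graph.

The simplification costs nothing in the constant. For small $\epsilon$, the
proof above gives $c=2^{-O(\log k/\epsilon)}$, which already improves on the
value
$2^{-O\left(\frac{\sqrt{k}}{\epsilon}\log\frac{\sqrt{k}}{\epsilon}\right)}$
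obtained in \cite{Ci}. To do better, we weight by the eigenvector of a path, as
Jiang \cite{Jiang} does for a test vector. Let $\alpha=\pi/(r+2)$ and
$w_i=\sin((i+1)\alpha)$. Multiplying the inequality of \eqref{steps} that comes
from $v_i$ by $w_i^2$ before adding, we obtain
\begin{align*}
\rho\sum_{i=0}^{r}w_i^2
&\geq\sum_{i=1}^{r}\Bigl((k-1)t_iw_{i-1}^2+\frac{w_i^2}{t_i}\Bigr)\\
&\geq 2\sqrt{k-1}\sum_{i=1}^{r}w_{i-1}w_i
=2\sqrt{k-1}\,\cos\alpha\sum_{i=0}^{r}w_i^2,
\end{align*}
where the equality follows from $w_{i-1}+w_{i+1}=2w_i\cos\alpha$ and
$w_{-1}=w_{r+1}=0$. Thus $\rho\geq 2\sqrt{k-1}\cos\frac{\pi}{r+2}$. As
$2\cos\alpha\geq 2-\alpha^2$, the radius $r=\lceil\pi/\sqrt{\epsilon}\rceil$
suffices in all of our theorems. This gives $c=2^{-O(\log k/\sqrt{\epsilon})}$,
the same order as in \cite{Fri,Mohar,Nilli2}.

Since $c|X|\geq l$ for all large $X$, Theorem \ref{Serre} yields the following
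statement, whose case $l=2$ is the asymptotic Alon--Boppana theorem
\cite{Alon}.

\begin{cor}\label{corSerre}
If $X_0,X_1,\dots$ are $k$-regular graphs with $|X_i|\to\infty$, then for every
$l\geq 1$,
\begin{equation*}
\liminf_{i\to\infty}\lambda_l(X_i)\geq 2\sqrt{k-1}.
\end{equation*}
\end{cor}

\section{The corresponding theorems for the least eigenvalues}

At the other end of the spectrum some hypothesis is needed, because a line
graph has no eigenvalue below $-2$. It is enough to forbid short odd cycles. We
state the result in the form given by Cioab\u{a} \cite{Ci}; see also
\cite{Fri,Mohar,Nilli2}.

\begin{thm}\label{odd}
Let $\epsilon>0$. There are a constant $c=c(\epsilon,k)>0$ and an integer
$g=g(\epsilon)\geq 0$ such that every $k$-regular graph $X$ with $\oddg(X)>g$
has at least $c|X|$ eigenvalues $\mu$ satisfying
$\mu\leq-(2-\epsilon)\sqrt{k-1}$.
\end{thm}

\begin{proof}
Take $r$, $c$, $S$ and $Y$ as in the proof of Theorem \ref{Serre}, and put
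$g=2r+1$. If a ball $B_r(v)$ is not bipartite, then one of its edges joins two
vertices at the same distance from $v$, since otherwise the parity of that
distance would be a proper $2$-colouring. This edge and shortest paths from its
ends to $v$ form a closed walk of odd length at most $2r+1$, so the ball
contains an odd cycle of length at most $2r+1$.

Since $\oddg(X)>g$, every component of $Y$ is therefore bipartite. By symmetry
and Lemma \ref{ball}, each has an eigenvalue that is at most
$-(2-\epsilon)\sqrt{k-1}$. By interlacing, $X$ has at least $|S|\geq c|X|$ such
eigenvalues.
\end{proof}

As before, there is an asymptotic consequence.

\begin{cor}\label{corodd}
If $X_0,X_1,\dots$ are $k$-regular graphs with $|X_i|\to\infty$ and
$\oddg(X_i)\to\infty$, then for every $l\geq 1$,
\begin{equation*}
\limsup_{i\to\infty}\mu_l(X_i)\leq-2\sqrt{k-1}.
\end{equation*}
\end{cor}

The case $l=1$ is a theorem of Li \cite{Li}. In that case the condition
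$|X_i|\to\infty$ can be dropped, because $c|X_i|>0$. For $l\geq 2$ it is
needed, as the constant sequence $X_i=K_{k,k}$ shows.

In an appendix to \cite{Li}, Serre showed that short odd cycles may be allowed
if they are rare, and a proof by traces is given in \cite{Ci}. This also
follows from Lemma \ref{ball}, by keeping only the bipartite balls.

\begin{thm}\label{rare}
Let $X_0,X_1,\dots$ be $k$-regular graphs such that $|X_i|\to\infty$ and
$c_{2j+1}(X_i)/|X_i|\to 0$ for every $j\geq 1$. Then for every $l\geq 1$,
\begin{equation*}
\limsup_{i\to\infty}\mu_l(X_i)\leq-2\sqrt{k-1}.
\end{equation*}
\end{thm}

\begin{proof}
Fix $\epsilon>0$ and take $r$ and $c$ as before. Let $W_i$ be the set of
vertices $v$ of $X_i$ for which $B_r(v)$ is bipartite. We saw in the proof of
Theorem \ref{odd} that every other ball of radius $r$ contains an odd cycle of
length at most $2r+1$. By \eqref{size}, a given cycle lies in $B_r(v)$ for
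fewer than $k^{r+1}$ vertices $v$. Hence
\begin{equation*}
|X_i|-|W_i|\leq k^{r+1}\sum_{j=1}^{r}c_{2j+1}(X_i)=o(|X_i|).
\end{equation*}
Let $S$ be a maximal subset of $W_i$ whose pairwise distances in $X_i$ exceed
$2r+1$. Then $|S|\geq c|W_i|$ by \eqref{size}, and the bipartite balls
$B_r(v)$, $v\in S$, are the components of an induced subgraph of $X_i$. By
Lemma \ref{ball}, symmetry and interlacing, at least $c|W_i|=(c-o(1))|X_i|$
eigenvalues of $X_i$ are at most $-(2-\epsilon)\sqrt{k-1}$. This number exceeds
$l$ for all large $i$, and $\epsilon$ was arbitrary.
\end{proof}

\end{document}
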